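\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{eqnarray}}
\def\ee{\end{eqnarray}}
\def\nn{\nonumber}
\def\eq#1{(\ref{#1})}
\def\s{\sigma}
\def\e{\epsilon}
\def\p{\partial}
\def\Mb{\overline{\cal M}}
\def\tr{{\rm tr}}
\def\Sec{Sec.~}

\begin{document}
\title{Holographic Scalar Amplitudes for Any Mass and Any Number of Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct scattering equations for massive and off-shell particles which do not refer to an
ordering of the external lines. A single set of them produces every cubic tree diagram, planar or
not. With these equations, the complete $n$-point $L$-loop integrand of $\phi^3$ theory becomes one
Cachazo-He-Yuan integral over a `celestial sphere' with $n+2L$ punctures. The function to be
integrated is the $(n+L)$-point tree integrand times $L$ squared eikonal factors. We prove for all
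$n$ and $L$ that it yields every diagram with Feynman propagators and the correct symmetry factor.
A similar formula holds for $\tr\,\phi^3$ theory to all orders in $1/N_c$.
\end{abstract}

\maketitle

\section{Introduction}
The number of Feynman diagrams grows factorially with the number of legs and loops. For massless
particles on shell, the Cachazo-He-Yuan (CHY) formula \cite{CHY} replaces all the tree diagrams by
one integral over a punctured sphere, localized on one set of scattering equations. Lam \cite{Lam}
has proposed to read this sphere as a `celestial sphere' and the formula as a holographic description
of field theory. In that picture a loop needs no surface of higher genus, because it can be made by
joining two legs of an off-shell tree.

Two obstacles keep this proposal from giving complete amplitudes. The first is that the massive and
off-shell scattering equations it uses \cite{DG,LY,DG2} are tailored to one cyclic order, and give
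wrong propagators in the other channels. The equations of \cite{Nac} need no order, but they describe
special mass assignments, such as those coming from extra dimensions. The second obstacle is
overcounting. A loop diagram can be opened into a tree in a number of ways that varies from diagram
to diagram. Joining the legs of a complete tree amplitude therefore gives the wrong weights, and the
construction of \cite{Lam} proceeds one diagram at a time.

Other loop formulas on the sphere are also restricted. Those based on nodal spheres and forward
limits \cite{nodal,oneloop} have propagators linear in the loop momenta. An extension to all orders
was proposed in \cite{nodal}, and for scalars explicit integrands have been given for the planar
two-loop amplitude \cite{Feng} and for individual diagrams \cite{GMZ}. Formulas with Feynman
propagators are known at one loop \cite{quad}. The curve integrals of \cite{curve} do reach all orders
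in $\tr\,\phi^3$ theory, but they are Schwinger-type integrals, one for each topology of surface,
and are not localized on scattering equations.

The purpose of this article is to remove both obstacles. After some preparation in \Sec II, we add to
the CHY equations in \Sec III terms built from $N+1$ sums of squares, where $N$ is the number of
punctures. The new equations \eq{F} can be taken to be permutation symmetric. They produce the right
propagator in every channel, for any mass and for off-shell momenta. In \Sec IV we use them to derive
the main result, Eqs.~\eq{loop} and \eq{CnL}. As far as we know, it is the first scattering-equation
formula shown to give a complete integrand, with Feynman propagators and non-planar diagrams, at
every loop order. The price is a larger number of solutions, and we shall see that some increase is
unavoidable. We treat only scalar theories, and we do not carry out the loop integrations.

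\section{Densities and trees on the celestial sphere}
Take $N$ incoming momenta $k_i$ with $\sum_ik_i=0$, in any space-time dimension $D$, and single out
one line $r$ as the {\it root}. Let $A$ be the set of the other $N-1$ lines. A {\it channel} is a
subset $S\subset A$ with $2\le|S|\le N-2$. Its inverse propagator is
\be X_S=\Big(\sum_{i\in S}k_i\Big)^2-m^2.\label{X}\ee

Hang a cubic tree diagram $T$ from its root. The set of external lines below a vertex will be called
a {\it cluster}. The clusters of $T$ are $A$ itself and $d=N-3$ channels, one for each propagator,
and we write $S\in T$ for these channels. Each cluster is the union of two {\it children}, which are
clusters or single lines. We fix once and for all which child is the first. A cluster $S$ contains
$|S|-1$ clusters, itself included. Coupling constants and the usual factors of $i$ and $2\pi$ are
omitted, so the value of $T$ is $1/\prod_{S\in T}X_S$.

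\subsection{Lorentz weights}
Line $i$ punctures the sphere at $\s_i$. The group SL(2,C) acts by
$\s_i\to(\alpha\s_i+\beta)/\xi_i$ with $\xi_i=\gamma\s_i+\delta$, so that
$\s_{ij}\equiv\s_i-\s_j$ is divided by $\xi_i\xi_j$. As in \cite{Lam}, a function which acquires a
factor $\prod_i\xi_i^{w_i}$ is said to have weight $w_i$ in $\s_i$. We shall need two densities,
\be E_{i;jl}={\s_{jl}\over\s_{ij}\s_{il}}={1\over\s_{ij}}-{1\over\s_{il}},\qquad
{1\over\s_\alpha}={1\over\s_{\alpha_1\alpha_2}\s_{\alpha_2\alpha_3}\cdots\s_{\alpha_N\alpha_1}}.
\label{E}\ee
The eikonal factor $E_{i;jl}$ has weight 2 in $\s_i$ and weight 0 in the other punctures. The
Parke-Taylor factor $1/\s_\alpha$ of a cyclic order $\alpha$ has weight 2 in every puncture.
A cyclic order and its reverse are counted as different.

\subsection{Cayley functions}
Let $G$ be a tree graph whose vertices are the elements of $A$, with a direction on each edge. Its
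Cayley function \cite{GHZ}
\be P_G=\prod_{(i\to j)\in G}{\s_{ir}\s_{jr}\over\s_{ij}}\ \prod_{i\in A}{1\over\s_{ir}^2}
\label{P}\ee
has weight 2 in every puncture. If $G$ is the path $\alpha_1\to\cdots\to\alpha_{N-1}$, then
$P_G=-1/\s_\alpha$ with $\alpha_N=r$. Attaching a new vertex $i$ to $G$ by an edge $i\to j$
multiplies $P_G$ by $E_{i;jr}$.

We say that $T$ is {\it compatible} with $G$ if every cluster of $T$ is connected in $G$. A cluster
$S$ then contains $|S|-1$ edges of $G$, so exactly one edge joins its two children. Let $\e_G(T)$ be
the product over all clusters of $+1$ if that edge leaves the first child, and $-1$ otherwise. If $T$
is not compatible with $G$, let $\e_G(T)=0$. For a path, compatibility means that $T$ is planar in
the order $\alpha$. Every $T$ is planar in $2^{N-2}$ cyclic orders, since the two children of each
cluster can be drawn either way round.

\subsection{Limitation of the usual scattering equations}
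The equations of \cite{Lam,DG,LY,Nac} all have the form
\be \sum_{j\ne i}{2k_i\cdot k_j+\mu_{ij}\over\s_{ij}}=0.\label{old}\ee
With Parke-Taylor integrands, the propagator separating a set $S$ from the other lines comes out
correctly only if \cite{LY,Lam}
\be \sum_{i<j\in S}\mu_{ij}=\sum_{i\in S}k_i^2-m^2.\label{cond}\ee
Suppose that $N\ge6$ and that \eq{cond} holds for all sets of two, three and four lines. The pairs
give $\mu_{ij}=k_i^2+k_j^2-m^2$. The sum of any three $k_i^2$ must then be $2m^2$, and the sum of any
four must be $5m^2/2$. The first statement implies that the sum of four is $8m^2/3$. Hence $m=0$,
and then every $k_i^2=0$. No choice of $\mu_{ij}$ can therefore give all the diagrams, except for
massless particles on shell.

\section{Massive and off-shell momenta without an ordering}
\subsection{Scattering equations}
Form the sums of squares
\be Q_0=\sum_\alpha{b_\alpha\over\s_\alpha^2},\qquad
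Q_i=\sum_{j<l;\ j,l\ne i}a_{i;jl}\,E_{i;jl}^2\quad(1\le i\le N),\label{Q}\ee
where $\alpha$ runs over all cyclic orders and $a_{i;jl}$, $b_\alpha$ are positive constants. Let
\be W=\sum_{i<j}2k_i\cdot k_j\log\s_{ij}-{1\over2}\sum_{I=0}^Nc_I\log Q_I,\qquad
c_0=m^2,\quad c_i=k_i^2-m^2.\label{W}\ee
The new scattering equations are
\be F_i\equiv{\p W\over\p\s_i}=\sum_{j\ne i}{2k_i\cdot k_j\over\s_{ij}}
-{1\over2}\sum_{I=0}^N{c_I\over Q_I}{\p Q_I\over\p\s_i}=0.\label{F}\ee

The function $Q_0$ has weight 4 in every puncture, and $Q_i$ has weight 4 in $\s_i$ alone. Under
SL(2,C), the coefficient of $\log\xi_i$ in the variation of $W$ is therefore
$-\sum_{j\ne i}2k_i\cdot k_j-2c_i-2c_0$, which vanishes by momentum conservation. It follows that
$F_i$ has weight 2 in $\s_i$, and that $\sum_i\s_i^sF_i=0$ for $s=0,1,2$, just as in the massless case.

When $m=0$ and all $k_i^2=0$, Eq.~\eq{F} is the CHY equation. When all $a$ and $b$ equal 1, the
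equations are symmetric under every permutation of the particles. If instead we keep only
$E_{i;i-1,i+1}$ in $Q_i$ and only $\alpha=(12\cdots N)$ in $Q_0$, we recover \eq{old} with
$\mu_{i,i+1}=k_i^2+k_{i+1}^2-m^2$ and $\mu_{i-1,i+1}=m^2-k_i^2$, the values found in \cite{LY}.
The ordered equations are thus a degenerate limit of \eq{F}.

\subsection{Holographic tree amplitude}
Hold three punctures $p,q,r$ fixed. For a function $C$ of weight 4 in every puncture, define
\be \oint d\Omega\ C=\oint\ \prod_{i\ne p,q,r}{-d\s_i\over2\pi iF_i}\
(\s_{pq}\s_{qr}\s_{rp})^2\,C.\label{measure}\ee
The contour encloses all solutions of \eq{F} in the region $U$ where the punctures are distinct and
where $Q_I\ne0$ for each $I$ with $c_I\ne0$. In other words, \eq{measure} is a sum of
multidimensional residues, and a simple solution contributes
$(\s_{pq}\s_{qr}\s_{rp})^2C/\det(-\p F_i/\p\s_j)$.

We shall show that the number of solutions is finite, and that for any two Cayley functions
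\be \oint d\Omega\ P_GP_{G'}=\sum_T{\e_G(T)\,\e_{G'}(T)\over\prod_{S\in T}X_S},\label{tree}\ee
in each of the following two situations.
\begin{itemize}
\item[(a)] {\it The constants $a,b$ are generic, and no $X_S$ vanishes.} Generic means that they
avoid the zeros of a certain non-zero polynomial which depends only on $N$. The same constants then
serve for all momenta and all $m^2$, real or complex.
\item[(b)] {\it The constants are any positive numbers, for instance all equal to 1, and the invariants
$(k_i\cdot k_j,m^2)$ avoid a finite number of hyperplanes.} This remains true within the subspace
where any prescribed $c_I$ vanish, so that lines may be kept on shell.
\end{itemize}
For massless particles on shell, \eq{tree} is a result of \cite{CHY,GHZ}. Taking $G$ and $G'$ to be
paths, we now get all the massive off-shell bi-adjoint amplitudes $m(\alpha|\beta)$ from the same
equations. The sum of all the tree diagrams of $\phi^3$ theory comes from
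\be C_N=2^{2-N}\sum_\alpha{1\over\s_\alpha^2}.\label{CN}\ee

No system with only $(N-3)!$ solutions could do this. Restrict $\alpha$ and $\beta$ to the $(N-2)!$
paths starting at a fixed line. The ladder diagram with clusters
$\{\alpha_1,\alpha_2\},\{\alpha_1,\alpha_2,\alpha_3\},\dots$ is compatible with only one of these
paths, so the vectors $\e_\alpha(T)$ are linearly independent. For Euclidean momenta, with all
$X_S<0$, the matrix on the right of \eq{tree} is then definite. Its rank for generic off-shell momenta
is therefore $(N-2)!$, whereas each solution, counted with multiplicity, adds at most one to the rank
of the left side. The increase of this rank with mass is familiar from the massive double copy
\cite{JJP}.

The next three subsections prove \eq{tree}. The case $N=3$ involves no integration and is immediate,
so we take $N\ge4$.

\subsection{Propagator}
We first find how $W$ and $P_G$ behave when punctures collide. Send $\s_r\to\infty$, and drop the
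overall powers of $\s_r$, which cancel in $W$ and in \eq{measure}.

Choose a tree $T$. For each cluster $S$, pick $i_S$ in the first child and $j_S$ in the second, and
put $y_S=\s_{i_Sj_S}$. Fix the two remaining punctures by $\s_{j_A}=0$ and $y_A=1$. For $S\in T$, let
$u_S$ be $y_S$ divided by the $y$ of the next larger cluster. Then
\be y_S=\prod_{S'\in T,\ S'\supseteq S}u_{S'}.\label{y}\ee
Let $[ij]$ denote the smallest cluster containing $i$ and $j$, and $[i]$ the smallest one containing
$i$. The pairs $(i_S,j_S)$ form a tree graph on $A$, in which every cluster is connected. Adding the
$y$'s along the path from $i$ to $j$ gives
\be \s_{ij}=y_{[ij]}\,w_{ij}(u),\label{w}\ee
where $w_{ij}$ is a polynomial. Its value at $u=0$ is $+1$ or $-1$ according as $i$ lies in the first
or the second child of $[ij]$.

We use the following standard description \cite{DP} of the compactified moduli space $\Mb$ of the
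punctured sphere. It is a smooth projective variety of dimension $d$, covered by the charts
$\{u:\ \hbox{all }w_{ij}\ne0\}$, one for each $T$. Its boundary $\Delta$ consists of smooth
hypersurfaces $\Delta_S$, one for each channel. In the chart of $T$ only those with $S\in T$ appear,
and they are given by $u_S=0$. A point where $d$ boundary components meet will be called a
{\it corner}. The corners of $\Delta$ are thus the origins of the charts, one for each tree diagram.

Let $e_G(S)$ be the number of edges of $G$ inside $S$. From \eq{y} and \eq{w},
\be \hat P_G\equiv P_G\prod_{S\in T}y_S=\prod_{S\in T}u_S^{\,|S|-1-e_G(S)}
\prod_{(i\to j)\in G}{1\over w_{ij}}.\label{Phat}\ee
Since $G$ has no cycles, $e_G(S)\le|S|-1$, with equality exactly when $S$ is connected in $G$. Hence
$\hat P_G$ is regular on the chart, it has no zeros there if $T$ is compatible with $G$, and
$\hat P_G(0)=\e_G(T)$. The change of variables from the $\s$'s to the $y$'s has Jacobian $\pm1$, and so
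has the change from $\log y$ to $\log u$. Therefore
\be \Theta\equiv P_GP_{G'}\,(d^d\s)^2=\hat P_G\hat P_{G'}\Big(\prod_{S\in T}{du_S\over u_S}\Big)^2.
\label{Theta}\ee

Next write
\be Q_0=\hat Q_0\prod_{S\in T}y_S^{-2},\qquad Q_i=\hat Q_i\,y_{[i]}^{-2}\quad(i\in A),\qquad
Q_r=\hat Q_r.\label{Qhat}\ee
Each $\hat Q_I$ is a sum of squares with the coefficients $a$ or $b$. We claim that {\it the functions
being squared are regular on the chart and real at $u=0$, and that one of them has no zeros on the
chart.} For $\hat Q_0$ they are the $\hat P_G$ of the paths, and any path compatible with $T$ will do.
For $\hat Q_r$ they are the $\s_{jl}$, one of which is $\pm y_A=\pm1$. For $\hat Q_i$ they are the
ratios $y_{[i]}/\s_{ij}$ and their differences. These are regular because $[i]\subseteq[ij]$, and for
$j\in[i]$ the ratio is $1/w_{ij}$.

This has two consequences for the hypersurface $H_I\subset\Mb$ on which $\hat Q_I=0$. First,
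$\hat Q_I(0)>0$, so $H_I$ contains no corner of $\Delta$. Second, the ratios of the terms of $Q_I$
define a map from $\Mb$ to a projective space which is regular everywhere, and $H_I$ is the inverse
image of the hyperplane with coefficients $a$ or $b$.

Now substitute \eq{w} and \eq{Qhat} into \eq{W}. The variable $u_S$ occurs in $y_{[ij]}$ if
$i,j\in S$, and in $y_{[i]}$ if $i\in S$. It occurs $|S|-1$ times in $\prod_{S'}y_{S'}$. The
coefficient of $\log u_S$ is therefore
\be \sum_{i<j\in S}2k_i\cdot k_j+\sum_{i\in S}(k_i^2-m^2)+(|S|-1)m^2=X_S,\label{key}\ee
so that
\be dW=\sum_{S\in T}X_S{du_S\over u_S}-{1\over2}\sum_Ic_I{d\hat Q_I\over\hat Q_I}
+\hbox{regular terms}.\label{dW}\ee
Every channel has acquired its correct inverse propagator.

There is a geometrical reason for this. The $E_{i;jl}$ are the sections of the cotangent line $\psi_i$
\cite{Kap}, and the Parke-Taylor forms are those of the log canonical class $\kappa$ \cite{KT}.
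The standard relations among divisors on $\Mb$ combine into
$\sum_SX_S\Delta_S=\sum_i(k_i^2-m^2)\psi_i+m^2\kappa$. The poles of $dW$, weighted by their residues,
must add up to the zero class. The right side is thus the obstruction met in \Sec IIC, and the poles
along $H_I$ cancel it. We shall not need this interpretation in the proof.

\subsection{Residue formula}
The next step moves the contour from the solutions to the corners.

Let $Y$ be a compact complex manifold of dimension $d$, and let $B$ be a union of smooth hypersurfaces
$B_j$ with normal crossings. Around each point there are coordinates $z_1,\dots,z_d$ in which the
components of $B$ are given by $z_j=0$ for some values of $j$. Put $x_j=\log z_j$ for those values and
$x_j=z_j$ for the others. Let
\be \omega=\sum_jf_j\,dx_j,\qquad \Theta=\theta\,(d^dx)^2\nn\ee
be globally defined, with $f_j$ and $\theta$ holomorphic in $z$. Suppose that the residue of $\omega$
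on $B_j$, which is the value of $f_j$ there, is a constant $\rho_j\ne0$, and that $\omega$ has
finitely many zeros. Then
\be \sum_{\omega=0}{\rm Res}\,{\theta\,d^dx\over f_1\cdots f_d}
=(-1)^d\sum_{{\rm corners\ of\ }B}{\theta\over\rho_1\cdots\rho_d}.\label{res}\ee
Formulas of this kind are known from twisted cohomology \cite{Mat,Miz,MH}. We give a direct proof,
because we shall need it for special momenta, where the zeros may be degenerate.

Let $v=\sum_jv^j\p/\p x_j$ be a smooth vector field with $\sum_jf_jv^j=1$, defined away from $B$ and
from the zeros. The form
\be \eta=\gamma_d\,\theta\sum_j(-1)^{j-1}v^j\bigwedge_{l\ne j}\bar\p v^l\wedge d^dx\nn\ee
does not depend on the coordinates. It is closed, because the relation $\sum_jf_j\bar\p v^j=0$ makes
$\bar\p v^1\wedge\cdots\wedge\bar\p v^d$ vanish. Near a zero we take $v^j=\bar f_j/\sum_l|f_l|^2$.
With a suitable numerical constant $\gamma_d$, the integral of $\eta$ over a small sphere is then the
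residue \cite{GH}.

Let $t_j$ be the norm of a section defining $B_j$, chosen to equal $|z_j|$ near the corners, and let
$Y_\delta$ be the region where all $t_j\ge\delta$. By Stokes' theorem, the left side of \eq{res} equals
$\int_{\p Y_\delta}\eta$ for small $\delta$. We may prescribe $v$ near $\p Y_\delta$ as we like, since
local solutions of $\sum_jf_jv^j=1$ can be joined by a partition of unity.

Near $B_j$, join the local fields $f_j^{-1}\p/\p x_j$ in this way into a smooth field $v_{(j)}$.
On $B_j$ the field $\p/\p x_j=z_j\p/\p z_j$ has the same components in all the frames $\p/\p x$.
Hence in every chart $v_{(j)}=\rho_j^{-1}\p/\p x_j+O(t_j)$ and $\bar\p v_{(j)}=O(t_j)$, where all
components and derivatives refer to the variables $x$. Take a smooth function $g(t)$ which is
positive for $t<2$ and zero for $t\ge2$, and near $\p Y_\delta$ put
\be v=\sum_j\chi_jv_{(j)},\qquad \chi_j={g(t_j/\delta)\over\sum_lg(t_l/\delta)}.\nn\ee
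On $\p Y_\delta$ the denominator is at least $g(1)$, so the $x$-derivatives of $\chi_j$ are bounded
uniformly in $\delta$. We may therefore replace $v^j$ by $\chi_j/\rho_j$ for the boundary coordinates,
and by zero for the others, with an error $O(\delta)$ in $\eta$. The area of $\p Y_\delta$ in the
variables $x$ is $O(|\log\delta|^{d-1})$, so the error in the integral tends to zero.

Each term of $\eta$ contains all $d$ components of $v$. After the replacement, $\eta$ thus vanishes
unless $d$ of the $t_j$ are at most $2\delta$, which happens only near a corner. There we replace
$\theta$ by its value at the corner and rescale $z$ by $\delta$. The corner contributes
$\theta/\rho_1\cdots\rho_d$ times a number which can depend only on $d$ and $g$.

To find this number, take $Y=(\mathbb{CP}^1)^d$ with $B$ at $z_j=0,1,\infty$, and let
$\omega=\sum_jd\log[z_j(z_j-1)]$ and $\Theta=(\prod_jdz_j/z_j)^2$. The only zero is $z_j={1\over2}$,
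with residue $(-{1\over2})^d$. The sum over corners is $(1+0-{1\over2})^d$. The number is therefore
$(-1)^d$, and \eq{res} is proved.

\subsection{Sum over the corners}
Let $H$ be the union of the $H_I$ with $c_I\ne0$, so that $U$ is the complement of $\Delta\cup H$ in
$\Mb$. By resolution of singularities \cite{Kol}, there is a smooth projective $Y$ with a map
$\pi:Y\to\Mb$, which is an isomorphism outside $H$, such that $B=\pi^{-1}(\Delta\cup H)$ has smooth
components and normal crossings. We apply \eq{res} to $\omega=dW$ and to the $\Theta$ of \eq{Theta}.

Near any point of $Y$, each $u_S$, and each $\hat Q_I$ with $c_I\ne0$, vanishes only on $B$. It is
therefore a monomial in the $z_j$ times a function without zeros. By \eq{Theta} and \eq{dW}, $f_j$ and
$\theta$ are holomorphic and the residues $\rho_j$ are constant. If no $\rho_j$ vanishes, the zeros of
$\omega$ form a compact subvariety of $U$. Since $U$ is affine, they are finite in number.

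Consider a corner of $B$, and let $M_{Sj}$ be the power of $z_j$ in $u_S$. At this corner
$\theta=\hat P_G\hat P_{G'}(\det M)^2$. If $\det M\ne0$, no row of $M$ is zero, so every $u_S$ vanishes
and the corner lies over a corner of $\Delta$. But $H$ contains no corner of $\Delta$.
{\it All the corners lying over $H$ therefore contribute zero.} The others are the corners of $\Delta$.
At the one belonging to $T$, we have $\theta=\e_G(T)\e_{G'}(T)$ and the residues are the $X_S$.
The sign in \eq{res} cancels the one in \eq{measure}, and we obtain \eq{tree}.

It remains to check that no $\rho_j$ vanishes. In situation (a) we use Bertini's theorem \cite{Har}:
under a regular map from a smooth variety to projective space, the inverse image of a generic
hyperplane is smooth and reduced. Apply it to $H_0,H_1,\dots,H_N$ in turn, on $\Mb$ and on all
intersections of the $\Delta_S$ and the earlier $H_I$. It shows that for generic constants
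$\Delta\cup H_0\cup\cdots\cup H_N$ already has normal crossings, so that we can take $Y=\Mb$.
By \eq{dW}, the residues are the $X_S$ and the non-zero numbers $-c_I/2$.

In situation (b) we use an argument familiar from likelihood equations \cite{Huh,MH}. Fix the set of
$c_I$ that are to vanish. Then $Y$ is fixed and each $\rho_j$ is a linear function of the invariants,
so we need only show that it is not identically zero. If $\pi(B_j)$ lies in some $\Delta_S$, choose
$i,i'\in S$ and $l\in A\setminus S$. There are invariants with all $c_I=0$ for which
$W=\log(\s_{ii'}\s_{lr}/\s_{il}\s_{i'r})$. This cross ratio vanishes on $\Delta_S$, so $\rho_j>0$ for
those invariants. If $\pi(B_j)$ does not lie in $\Delta$, then $\rho_j=-{1\over2}\sum_Ih_Ic_I$, where
$h_I$ is the order of $Q_I$ on $B_j$ and the sum runs over the $H_I$ in $H$. These $h_I$ are not all
zero, and the $c_I$ are independent variables. This completes the proof of \eq{tree}.

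As an illustration, take $N=4$, $a=b=1$ and $(\s_1,\s_2,\s_3,\s_4)=(x,0,1,\infty)$. With
$h=x^2-x+1$, one finds
\be Q_0=2Q_1={4h\over x^2(x-1)^2},\quad Q_2={2h\over x^2},\quad Q_3={2h\over(x-1)^2},\quad Q_4=2h,
\nn\ee
and the scattering function is
\be F_1={X_{12}\over x}+{X_{13}\over x-1}-{X_{12}+X_{13}+X_{23}\over2}\ {2x-1\over x^2-x+1}.
\label{F4}\ee
In general it has three zeros. For $C=P_GP_{G'}$, the only other poles of $C\,dx/F_1$ are at
$x=0,1,\infty$, so that
\be \oint d\Omega\ C={[x^2C]_{x=0}\over X_{12}}+{[(x-1)^2C]_{x=1}\over X_{13}}
+{[x^2C]_{x=\infty}\over X_{23}}.\label{four}\ee
For $C_4=h/[x^2(x-1)^2]$ this is the sum of all three diagrams. Equation \eq{old} lacks the last term
of \eq{F4}, and so forces the three denominators to add up to zero.

\subsection{Arbitrary propagators}
The $X_S$ can even be made independent of one another, as is needed when every channel has its own
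mass. Suppose we wish to replace $X_S$ by $X_S+\nu_S$. Put $\nu_S=0$ for $|S|\le1$ and for $S=A$, and
add to $W$ the term
\be {1\over2}\sum_{R\subseteq A,\ |R|\ge2}e_R\log\sum_{j<l\in R}a_{R;jl}E_{r;jl}^2,\qquad
e_R=\sum_{S\subseteq R}(-1)^{|R|-|S|}\nu_S,\label{shift}\ee
with new generic positive constants $a_{R;jl}$. By inclusion and exclusion,
$\sum_{R\subseteq S}e_R=\nu_S$. The case $S=A$ shows that \eq{shift} is SL(2,C) invariant.

In the chart of $T$, let $[R]$ be the smallest cluster containing $R$. The argument of the logarithm
is $y_{[R]}^2$ times a weighted sum of the squares of $\s_{jl}/y_{[R]}$. These functions have the
properties listed below \eq{Qhat}, as one sees by taking $j$ and $l$ in different children of $[R]$.
Since $u_S$ occurs in $y_{[R]}$ exactly when $R\subseteq S$, the coefficient \eq{key} increases by
$\nu_S$. The proof of (a) is otherwise unchanged. Hence \eq{tree} holds with {\it any} non-zero
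numbers in place of the $X_S$.

\section{Scalar loop amplitudes}
The connected $L$-loop amplitude of $\phi^3$ theory, with $n\ge1$ off-shell lines and $L\ge1$, is
\be M_{n,L}=\sum_\Gamma{1\over|{\rm Aut}\,\Gamma|}\int\prod_{a=1}^Ld^D\ell_a\
\prod_{e}{1\over p_e^2-m^2}.\label{def}\ee
The sum is over all connected cubic diagrams with labelled external lines, and $e$ runs over the
internal lines. The group ${\rm Aut}\,\Gamma$ consists of the symmetries which fix the external lines.
It acts on the ends of lines, so that reversing a line attached twice to one vertex counts as a
symmetry. The integrals are dimensionally regularized, and $m^2$ stands for $m^2-i\varepsilon$.

Take a sphere with $N=n+2L$ punctures. Besides the external lines, there are $L$ pairs $a^-,a^+$
carrying the momenta $\ell_a,-\ell_a$. Let the root $r$ be any one of the external lines, and use the
equations \eq{F} with generic constants. Our result is
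\be M_{n,L}&=&{1\over2^LL!}\int\prod_{a=1}^L{d^D\ell_a\over\ell_a^2-m^2}\oint d\Omega\ C_{n,L},
\label{loop}\\
C_{n,L}&=&C_{n+L}(\s_1,\dots,\s_n,\s_{1^-},\dots,\s_{L^-})
\prod_{a=1}^L\left({\s_{a^-r}\over\s_{a^+a^-}\s_{a^+r}}\right)^2,\label{CnL}\ee
where $C_{n+L}$ is the tree integrand \eq{CN} of the punctures indicated. The statement holds before
the loop integrations, in the following sense. The integrand of \eq{loop} is a sum of ordinary Feynman
integrands, in which each $\Gamma$ occurs with one or more routings of the loop momenta, and with
total weight $1/|{\rm Aut}\,\Gamma|$.

For real momenta every $X_S$ has imaginary part $\varepsilon$. Situation (a) therefore applies at
every point of the integration region. The momenta of $a^\pm$ are exactly opposite from the start,
and no solution has to be discarded. This is the reason for using generic constants here: we have
not shown that these special momenta avoid the hyperplanes of situation (b).

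To prove \eq{loop}, we first find a way of opening the loops that overcounts all diagrams equally,
and then show that \eq{CnL} selects the resulting trees.

\subsection{Opening the loops}
By a {\it cut} of $\Gamma$ we mean a set of $L$ internal lines whose severing leaves a tree, with the
two ends of each line marked $+$ and $-$. A severed line becomes a $+$ leg and a $-$ leg of the tree.
We call the cut, and the tree, {\it good} if the vertex carrying each $+$ leg lies on the path from
the corresponding $-$ leg to the root. Then {\it every connected cubic $L$-loop diagram has exactly
$2^L$ good cuts.}

This is a version, for diagrams without a cyclic order at the vertices, of the correspondence between
rooted trivalent maps and linear lambda terms \cite{BGJ,Zei}. We prove it by the root decomposition
used in \cite{Zei}, with induction on the number of vertices. A bare line has $L=0$ and only the empty
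cut. For any other diagram, let $V$ be the vertex attached to the root, and let $h,h'$ be the other two
line ends at $V$. Delete $V$ and the root, so that $h$ and $h'$ become external. There are two cases.

In the first case the remainder consists of two connected diagrams, rooted at $h$ and $h'$, with
$L_1+L_2=L$ loops. Neither of the two lines at $V$ can then be severed. A good cut of $\Gamma$ is
a good cut of each part, and there are $2^{L_1}2^{L_2}$ of them.

In the second case the remainder is connected and has $L-1$ loops. It is a bare line if $h$ and $h'$
are the ends of one line. Here a good cut must mark exactly one of $h,h'$ with $+$. If both were so
marked, the tree would consist of $V$ alone and would have no $-$ leg. If neither were, each $+$ leg
would lie in the same branch below $V$ as its $-$ leg. Rejoining the pairs would then never connect
the two branches, and we would be in the first case. Suppose that $h$ is marked $+$. The condition on
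this pair holds automatically, because every path to the root passes through $V$. The other $L-1$
severed lines must form a good cut of the remainder, rooted at $h'$, and any such cut is allowed.
There are $2^{L-1}$ of them, and as many with $h$ and $h'$ exchanged. This completes the induction.

Now number the severed lines from 1 to $L$. Each of the $2^LL!$ numbered good cuts gives a good tree
with $N$ labelled legs. Every good tree arises in this way, from the diagram obtained by joining each
$a^+$ to $a^-$. Two numbered cuts of $\Gamma$ give the same tree exactly when they are related by
${\rm Aut}\,\Gamma$. This group acts on them freely, since a tree with labelled legs has no symmetry.
Hence $\Gamma$ comes from $2^LL!/|{\rm Aut}\,\Gamma|$ good trees. The momenta of the severed lines can
be used as loop momenta with unit Jacobian, and so
\be M_{n,L}={1\over2^LL!}\int\prod_{a=1}^L{d^D\ell_a\over\ell_a^2-m^2}
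\sum_{T\ {\rm good}}{1\over\prod_{S\in T}X_S}.\label{good}\ee

\subsection{Dynamics}
The vertex carrying $a^+$ lies on the path from $a^-$ to the root exactly when $a^-$ belongs to the
smallest cluster containing $a^+$. A tree is therefore good if and only if {\it every cluster
containing $a^+$ also contains $a^-$, for each $a$.}

Let $\alpha$ be a cyclic order of the $n+L$ legs other than the $a^+$, written with $r$ last. Let
$G_\alpha$ be the corresponding path, with each $a^+$ attached to $a^-$ by an additional edge.
By the remarks below \eq{P}, Eq.~\eq{CnL} can be written as
\be C_{n,L}=2^{2-n-L}\sum_\alpha P_{G_\alpha}^2.\label{comb}\ee
A set of two or more legs is connected in $G_\alpha$ under two conditions. It must contain $a^-$
whenever it contains $a^+$, and its members other than the $+$ legs must be consecutive in $\alpha$.
Thus $T$ is compatible with $G_\alpha$ exactly when $T$ is good and the tree obtained by erasing its
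$+$ legs is planar in $\alpha$. For a good $T$ this happens for $2^{n+L-2}$ orders $\alpha$.
By \eq{tree} and \eq{comb}, $\oint d\Omega\,C_{n,L}$ is then the sum over good trees in \eq{good}.
This proves \eq{loop}.

\subsection{Color and selected diagrams}
Equation \eq{good} remains true when each diagram is multiplied by a color factor. Consider
$\tr\,\phi^3$ theory, with orthonormal U($N_c$) generators $t^A$ and the vertex
$\tr(t^At^Bt^C)+\tr(t^At^Ct^B)$. For a cyclic order $\gamma$ of all $N$ legs, let $\tr_\gamma$ be the
trace of the generators in that order, with the labels of $a^+$ and $a^-$ equated and summed.
By completeness of the generators, the color factor of $T$ is the sum of $\tr_\gamma$ over the orders
in which $T$ is planar.

The amplitude is given by \eq{loop} with $C_{n,L}$ replaced by
\be C^{\rm color}_{n,L}=\sum_\gamma{\tr_\gamma\over\s_\gamma\,\s_{\gamma'}}
\prod_{a=1}^Ls_a{\s_{a^-r}\over\s_{a^+a^-}\s_{a^+r}}.\label{color}\ee
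Here $\gamma$ is written with $r$ last, $\gamma'$ is $\gamma$ without the $+$ legs, and $s_a=\pm1$
according as $a^+$ precedes or follows $a^-$. To see this, note that the coefficient of $\tr_\gamma$ is
$P_GP_{G'}$, where $G$ is the path of $\gamma$ and $G'=G_{\gamma'}$, with every edge directed from the
earlier to the later leg in $\gamma$. The trees compatible with both are the good trees planar in
$\gamma$. In each cluster of such a tree, the edges of $G$ and $G'$ joining the two children both run
from the earlier child to the later one. Hence $\e_G\e_{G'}=+1$, and \eq{tree} gives the required sum.
All orders in $1/N_c$ and all multi-trace terms are included, with the same scattering equations.

Equation \eq{def} contains tadpoles and corrections to the external lines, which one usually omits
on shell. They can be removed with the help of \Sec IIIF. Use \eq{shift} to set $X_S=1/\lambda$ in
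the unwanted channels. By \eq{tree} the integral over the sphere is then a polynomial in $\lambda$,
and $\oint d\lambda/(2\pi i\lambda)$ picks out the trees containing none of those channels. The lines
whose removal disconnects $\Gamma$ are exactly the channels of $T$ that separate no pair $a^\pm$.
Removing all such channels gives the one-particle irreducible amplitude. Removing only those with at
most one of the $n$ external lines on one side gives the amputated amplitude without tadpoles, which
can be put on shell, also for $m=0$. In the same way, removing the channels that contain some $a^+$
without $a^-$ selects the good trees from any sum of products of Cayley functions. This turns the
$N$-point tree integrand of the bi-adjoint theory \cite{CHY} into its $L$-loop integrand.

\subsection{One and two loops}
We first return to the self energy, which was the example treated in \cite{Lam}. In the notation of
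\eq{F4}, let lines 1 and 2 be the $+$ and $-$ legs, let line 3 carry the momentum $k$, and let line 4
be the root. Then $X_{12}=-m^2$, $X_{23}=(\ell+k)^2-m^2$ and $X_{13}=(\ell-k)^2-m^2$. Equation
\eq{CnL} reduces to $C_{2,1}=1/x^2$, and \eq{four} gives
\be M_{2,1}={1\over2}\int{d^D\ell\over\ell^2-m^2}
\left[{1\over(\ell+k)^2-m^2}-{1\over m^2}\right].\nn\ee
These are the bubble and the tadpole, each with its symmetry factor ${1\over2}$.

For two loops take $n=1$. Here $C_{1,2}=1/\s_\gamma^2$ with $\gamma=(1^+1^-2^-2^+r)$, so there are five
good trees. Put $D_a=\ell_a^2-m^2$ and $D_{12}=(\ell_1+\ell_2)^2-m^2$. The channels $\{1^+1^-\}$ and
$\{2^-2^+\}$ have $X_S=-m^2$, while $\{1^-2^-\}$, $\{1^-2^-2^+\}$ and $\{1^+1^-2^-\}$ have
$X_S=D_{12}$, $D_1$ and $D_2$. Therefore
\be M_{1,2}&=&{1\over8}\int{d^D\ell_1d^D\ell_2\over D_1D_2}
\left[\Big({1\over D_1}+{1\over D_2}\Big)\Big({1\over D_{12}}-{1\over m^2}\Big)+{1\over m^4}\right]\nn\\
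&=&\int d^D\ell_1d^D\ell_2\left[{1\over4D_1^2D_2D_{12}}-{1\over4m^2D_1^2D_2}
+{1\over8m^4D_1D_2}\right].\nn\ee
These are the three two-loop one-point diagrams of $\phi^3$ theory, with the symmetry factors
${1\over4}$, ${1\over4}$ and ${1\over8}$.

\end{document}
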